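\documentclass[reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\NN}{\mathfrak N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vrho}{\boldsymbol\rho}
\newcommand{\vtau}{\boldsymbol\tau}
\newcommand{\vz}{\boldsymbol\zeta}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\RR}{\boldsymbol R}
\newcommand{\aseq}{\overset{as}{=}}

\title[Empirical measures with $1$-regularly varying return times]{A short proof of the Coates--Schindler theorem on empirical measures of intermittent maps}
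\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coates and Schindler determined the almost sure set of limit points of the empirical measures of an intermittent map with several neutral fixed points and $1$-regularly varying return times. It is a star-shaped union of simplices. Their proof is built on the trimmed strong law of Aaronson and Nakada. We give a short proof that does not quote this law and uses only Chebyshev's inequality, a sequence of stopping times and Borel--Cantelli arguments. One further paragraph yields a series test for the limit set when the fixed points are not equally sticky.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f\colon X\to X$ be an intermittent map with neutral fixed points $\xi_1,\dots,\xi_d$ and an infinite invariant measure. A typical orbit spends nearly all of its time near these points, and one would like to know how that time is shared among them. The answer is recorded by the set $\cL(x)$ of weak limit points of the empirical measures
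\[
e_n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f^kx}.
\]
Write $\cS\subset\mathbb R^d$ for the simplex of probability vectors, $\vv_1,\dots,\vv_d$ for its vertices, and $\pi(\boldsymbol p)=\sum_ip_i\delta_{\xi_i}$.

Suppose that the excursions to each $\xi_i$ have tails $c_in^{-\alpha}$. For $\alpha<1$, the set $\cL$ is almost surely all of $\pi\cS$. This is due to \cite{ATZ,CL} for $d=2$ and to \cite{CMT} in general. The case $\alpha=1$, $d\ge3$ was left open in \cite{CMT} and settled by Coates and Schindler \cite{CS}, who found that $\cL$ is then a proper, star-shaped subset of $\pi\cS$. The purpose of this article is to give a simpler proof of their theorem. We state it first for interval maps, and in its abstract form in Section~\ref{sec:results}.

\subsection{Thaler maps}

Let $X=[0,1]$ with Lebesgue measure $m$. We consider the following maps, which go back to Thaler \cite{Tha}.
\begin{description}
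\item[T1] Finitely or countably many open intervals $I_1,I_2,\dots$ partition $X$ modulo $m$, and $f$ maps each onto $(0,1)$ by a twice differentiable increasing bijection.
\item[T2] For $i\le d$ the $i$th branch has a fixed point $\xi_i\in\overline{I_i}$ with derivative $1$. Outside any neighbourhood of these points, $\inf f'>1$.
\item[T3] The function $f''/(f')^2$ is bounded.
\item[T4] As $x\to\xi_i$ we have $|fx-x|\sim\beta_i(|x-\xi_i|)\,|x-\xi_i|^2$, with $\beta_i>0$ slowly varying at $0$.
\end{description}
Let $y\beta_i^\sharp(y)$ be an asymptotic inverse of $x\beta_i(x)$ at $0$, and put $\ell_i(t)=c_i\beta_i^\sharp(1/t)$, with $c_i>0$ as in \eqref{eq:thaler-tail}. From the slowly varying functions $\ell_i$ we form
\begin{equation}\label{eq:L}
\ell=\sum_i\ell_i,\qquad L_i(t)=\int_1^t\frac{\ell_i(s)}s\,ds,\qquad L=\sum_iL_i,\qquad \rho_i=\lim_{t\to\infty}\frac{\ell_i(t)}{\ell(t)},
\end{equation}
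provided the limits exist, and
\begin{equation}\label{eq:N}
\NN^{(i)}=\min\Big\{k\ge1:\ \sum_{n\ge2}\frac1n\Big(\frac{\ell_i(n)}{L_i(n)}\Big)^{k+1}<\infty\Big\}.
\end{equation}
We define $\NN$ in the same way from $\ell$ and $L$, and set $\vrho=(\rho_1,\dots,\rho_d)$. For a word $\vz=(\zeta_1,\dots,\zeta_r)$ in the letters $1,\dots,d$, let $\RR_{\vz}$ be the convex hull of $\vrho,\vv_{\zeta_1},\dots,\vv_{\zeta_r}$.

\begin{theorem}[Coates--Schindler]\label{thm:thaler}
Let $f$ satisfy T1--T4. If $\vrho$ exists and lies in the interior of $\cS$, and $\NN^{(1)}=\dots=\NN^{(d)}=N<\infty$, then
\[
\cL\aseq\pi\Big(\bigcup_{\vz\in\{1,\dots,d\}^N}\RR_{\vz}\Big).
\]
If the $\beta_i$ are constant, these hypotheses hold with $N=1$. Then $\cL$ consists of the $d$ segments from $\pi(\vrho)$ to the $\delta_{\xi_i}$.
\end{theorem}

\textbf{Notation.} The symbol $\aseq$ means equality almost everywhere, $a\ll b$ means $a=O(b)$, and $|\cdot|$ is the $\ell^1$ norm on $\mathbb R^d$.

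\subsection{The method and earlier work}

The picture behind the theorem is that of \cite{CS}: the vector of occupation times is a drift in the direction $\vrho$ plus at most $N$ long excursions. In \cite{CS} this is obtained by applying the trimmed strong law of Aaronson and Nakada \cite{AN}, which extends \cite{Mor,DV}, to $d+1$ sequences. One then compares their normalisations and ordered maxima, and follows the changes in those maxima from one return to the next.

We fix a length scale $b=2^j$ instead, subtract the drift, and stop the resulting walk each time it has moved by a small multiple of $b$. Chebyshev's inequality bounds the probability of one stop. The $(N+1)$st power of this bound is summable in $j$, so eventually there are at most $N$ stops. This describes the whole path at scale $b$ with a single set of exceptional steps (Proposition~\ref{prop:main}). The path therefore stays near one convex cone, which also takes care of the times between returns. No trimmed law is quoted, and no order statistics, inverse normalising sequences or zero--one law are needed.

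The ingredients have known sources. Proposition~\ref{prop:main} is a path version of the Aaronson--Nakada law for regularly varying tails. Its stopping times come from the proof of the inequality of Kahane and Hoffmann-J{\o}rgensen \cite{HJ}; see \cite{KN,HM,KR} for iterated forms in which the largest summands are set aside. Lemma~\ref{lem:cheb} is the classical truncation proof of the weak law. Placing the long excursions in separate windows along a geometric sequence of times, as in Lemma~\ref{lem:plant}, is done in \cite{CS}, following \cite{Mor,AN}. The reduction to occupation times is from \cite{CMT}.

\subsection{An outline of the paper}

Section~\ref{sec:results} states the abstract theorem of \cite{CS}, Theorem~\ref{thm:A}, and an extension, Theorem~\ref{thm:B}. The entire proof of Theorem~\ref{thm:A} is in Sections~\ref{sec:mixing}, \ref{sec:coding} and~\ref{sec:A}. Apart from elementary probability it relies only on the ergodic theorem and basic facts about slowly varying functions. The rest of Section~\ref{sec:proofs} proves Theorem~\ref{thm:B} and discusses the mixing assumption. Section~\ref{sec:thaler} checks the abstract assumptions for Thaler maps.

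\section{Assumptions and abstract results}\label{sec:results}

Let $X$ be a metric space with a Borel probability measure $m$. The setting is that of \cite{CS}, read as explained in Remark~\ref{rem:reading}.
\begin{description}
\item[A1] The map $f\colon X\to X$ is conservative and ergodic, and preserves an infinite $\sigma$-finite measure $\mu$ equivalent to $m$.
\item[A2] There are fixed points $\xi_1,\dots,\xi_d$ such that $X\setminus\bigcup_iB_\eta(\xi_i)$ has finite $\mu$-measure for every $\eta>0$.
\item[A3] Modulo $m$, the space is a disjoint union $Y\cup X_1\cup\dots\cup X_d$, where $\mu(Y)=1$ and $X_i$ is an open set containing $\xi_i$. An orbit cannot pass from one $X_i$ to another without visiting $Y$.
\end{description}
Let $\tau$ be the first return time to $Y$. The map $F=f^\tau$ preserves $\PP=\mu|_Y$. Let $\tau^{(i)}$ be the time spent in $X_i$ before the first return, and put
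\[
\vtau=(\tau^{(1)},\dots,\tau^{(d)}),\qquad Z_k=\vtau\circ F^{k-1},\qquad T_k=Z_1+\dots+Z_k,\qquad T_0=0 .
\]
By A3, each $Z_k$ lies on a coordinate axis.
\begin{description}
\item[A4] We have $\PP(\tau^{(i)}>n)\sim\ell_i(n)/n$, where $\ell_i$ is slowly varying and $\sum_n\ell_i(n)/n=\infty$. The limits $\rho_i$ in \eqref{eq:L} exist.
\item[A5] The sequence $(Z_k)$ is continued fraction mixing: there are finite numbers $\psi(n)\to0$ with
\[
|\PP(A\cap B)-\PP(A)\PP(B)|\le\psi(n)\PP(A)\PP(B)
\]
for all $k,n\ge1$, $A\in\sigma(Z_1,\dots,Z_k)$ and $B\in\sigma(Z_{k+n},Z_{k+n+1},\dots)$. Moreover $\sum_n\psi(n)/n<\infty$.
\end{description}

\begin{mainthm}[{\cite[Theorem A]{CS}}]\label{thm:A}
Assume A1--A5. If $\vrho$ lies in the interior of $\cS$ and $\NN^{(1)}=\dots=\NN^{(d)}=N<\infty$, then
\[
\cL\aseq\pi\Big(\bigcup_{\vz\in\{1,\dots,d\}^N}\RR_{\vz}\Big).
\]
\end{mainthm}

\begin{remark}\label{rem:reading}
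In three places we follow what is used in the proofs of \cite{CS} rather than what is printed in the statement. Each adjustment is necessary.
\begin{enumerate}
\item The printed formula for $\NN^{(i)}$ has $n\ell_i(n)$ in the numerator, which would make it always infinite. Formula \eqref{eq:N} agrees with the definition through $nL'(n)/L(n)$ in \cite[Section 3]{CS}.
\item The abstract theorem is printed with $\vrho\in\cS$, and its interval version with $\vrho$ in the interior. On the boundary the conclusion can fail, as \cite[Theorem B]{CS} shows.
\item Mixing is stated there for each coordinate of $(Z_k)$, but is also used for other functions of the vector. We assume it for the vector, as in \cite{Ser}. Coordinatewise mixing alone is not enough (Example~\ref{ex:joint}). Our proof also works under just the mixing properties used in \cite{CS} (Remark~\ref{rem:scalar}).
\end{enumerate}
\end{remark}

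The same argument handles every $\vrho\in\cS$. Call a word $\vz=(\zeta_1,\dots,\zeta_r)$, $r\ge0$, \emph{admissible} if
\[
\sum_{n\ge2}\frac1n\prod_{s=1}^r\frac{\ell_{\zeta_s}(n)}{L(n)}=\infty .
\]

\begin{mainthm}\label{thm:B}
Assume A1--A5 and $\NN<\infty$. Then $\cL\aseq\pi\big(\bigcup_{\vz\text{ admissible}}\RR_{\vz}\big)$.
\end{mainthm}

\begin{remark}
Suppose $\ell_i(n)=c_i\log n$ for $i\le q$ and $\ell_i(n)=c_i$ for $i>q$, where $q\ge1$. Then $\ell_i/L$ has order $1/\log n$ or $1/\log^2n$ respectively. The nonempty admissible words are the single letters $1,\dots,q$, and we recover \cite[Theorem B]{CS}.
\end{remark}

\section{Continued fraction mixing sequences with 1-regularly varying tails}\label{sec:mixing}

In this section $(Z_k)$ may be any stationary sequence on the non-negative coordinate axes that satisfies A4 and A5 and has $N=\NN<\infty$. Replacing $\ell_i$ and $L_i$ by asymptotically equivalent functions changes none of the definitions above, so we take
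\[
\ell_i(t)=t\,\PP(Z_1^{(i)}>t),\qquad L_i(t)=\int_0^t\frac{\ell_i(s)}s\,ds=\E\min(Z_1^{(i)},t).
\]
Since $L\to\infty$, we have $L_i/L\to\rho_i$. We use the following standard facts \cite[Theorem 1.2.1, Propositions 1.5.8 and 1.5.9a]{BGT}. The function $L$ is slowly varying, $\ell/L\to0$, and $\int_0^t\ell(s)\,ds\sim t\ell(t)$. If $g$ is slowly varying, then $\sum_ng(n)/n$ converges if and only if $\sum_jg(2^j)$ does.

We work at the scales
\[
b_j=2^j,\qquad n_j=\Big\lfloor\frac{b_j}{L(b_j)}\Big\rfloor,\qquad
\eps_j^{(i)}=\frac{\ell_i(b_j)}{L(b_j)},\qquad \eps_j=\sum_i\eps_j^{(i)},\qquad
\theta_j=\frac1{n_j}\sum_{k=1}^{n_j}\psi(k).
\]
Then $n_{j+1}/n_j\to2$, and for every $\gamma>0$
\begin{equation}\label{eq:tail}
n_j\,\PP(Z_1^{(i)}>\gamma b_j)\sim\eps_j^{(i)}/\gamma .
\end{equation}
A word is admissible exactly when $\sum_j\prod_s\eps_j^{(\zeta_s)}=\infty$. Also
\begin{equation}\label{eq:sums}
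\sum_j\eps_j^N=\infty,\qquad\sum_j\eps_j^{N+1}<\infty,\qquad\sum_j\theta_j<\infty .
\end{equation}
The first two relations come from the definition of $\NN$, together with $\int^\infty L'/L=\infty$ when $N=1$. The third follows from A5, because $\sum_{j:n_j\ge k}1/n_j\ll1/k$.

In the next two proofs we write $b=b_j$, $n=n_j$ and
\[
W_k=T_k-kL(b)\vrho .
\]

\begin{lemma}\label{lem:cheb}
For each $\eta>0$ we have $\PP\big(\max_{k\le n_j}|W_k|>\eta b_j\big)\ll\eps_j+\theta_j$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Fix $i$ and put $U_k=\min(Z_k^{(i)},b)$. By \eqref{eq:tail}, $U_k=Z_k^{(i)}$ for all $k\le n$ outside an event of probability $O(\eps_j)$. We have
\[
\E U_1=(\rho_i+o(1))L(b),\qquad \E U_1^2=2\int_0^b\ell_i(s)\,ds\ll b\ell(b),\qquad
\operatorname{Cov}(U_1,U_{1+r})\le\psi(r)L(b)^2 .
\]
The last bound is A5 for the events $\{U_1>s\}$ and $\{U_{1+r}>t\}$, integrated over $s,t>0$. As $nL(b)\le b$, the sum $U_1+\dots+U_k$ has mean $kL(b)\rho_i+o(b)$ and variance $O(b^2(\eps_j+\theta_j))$, uniformly in $k\le n$. Chebyshev's inequality in each coordinate gives
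\[
\max_{k\le n}\PP(|W_k|>\eta b/3)\ll\eps_j+\theta_j .
\]
The coordinates of $T_k$ are non-decreasing, so $|W_k|\le|W_{k'}|+|W_{k''}|+(k''-k')L(b)$ whenever $k'\le k\le k''$. It therefore suffices to apply the last display at $O(1+1/\eta)$ integers that divide $[0,n]$ into intervals of length at most $\eta n/3$.
\end{proof}

\begin{proposition}\label{prop:main}
Fix $\delta>0$ and let $E_j=\{1\le k\le n_j:|Z_k|>\delta b_j\}$. Almost surely, for all large $j$, the set $E_j$ has at most $N$ elements and
\begin{equation}\label{eq:path}
\Big|T_k-kL(b_j)\vrho-\sum_{s\in E_j,\ s\le k}Z_s\Big|\le2N\delta b_j\qquad\text{for all }0\le k\le n_j .
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=\delta/3$ and define stopping times, possibly infinite, by
\[
\sigma_0=0,\qquad\sigma_{r+1}=\inf\{k>\sigma_r:|W_k-W_{\sigma_r}|>\eta b\}.
\]
The event $\{\sigma_r=k\}$ depends on $Z_1,\dots,Z_k$. On it, $\sigma_{r+1}\le n$ implies $\max_{s\le n}|W_{k+s}-W_k|>\eta b$. The latter event depends on $Z_{k+1},Z_{k+2},\dots$ and has probability $\PP(\sigma_1\le n)$. Applying A5 and summing over $k\le n$, we get
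\[
\PP(\sigma_{r+1}\le n)\le(1+\psi(1))\,\PP(\sigma_r\le n)\,\PP(\sigma_1\le n).
\]
Hence $\PP(\sigma_{N+1}\le n)\ll(\eps_j+\theta_j)^{N+1}$ by Lemma~\ref{lem:cheb}, and this is summable in $j$ by \eqref{eq:sums}. So almost surely, for all large $j$, we have $\sigma_{N+1}>n$. We may also assume $L(b)\le\eta b$.

If $1\le k\le n$ is not a stopping time, then $W_{k-1}$ and $W_k$ are within $\eta b$ of the same $W_{\sigma_r}$, so $|Z_k|\le2\eta b+L(b)\le\delta b$. Thus $E_j\subset\{\sigma_1,\dots,\sigma_N\}$. For any $k\le n$, choose $r\le N$ with $\sigma_r\le k<\sigma_{r+1}$. Then
\[
W_k-\sum_{s=1}^rZ_{\sigma_s}=\sum_{s=1}^r\big(W_{\sigma_s-1}-W_{\sigma_{s-1}}\big)+(W_k-W_{\sigma_r})-rL(b)\vrho
\]
has norm at most $(2N+1)\eta b\le N\delta b$. Omitting the terms $Z_{\sigma_s}$ with $\sigma_s\notin E_j$ costs at most a further $N\delta b$.
\end{proof}

Conversely, long excursions of prescribed types and lengths occur infinitely often.

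\begin{lemma}\label{lem:plant}
Let $\vz$ be an admissible word of length $r\ge1$, and let $\gamma_1,\dots,\gamma_r,\delta>0$. Almost surely, for infinitely many $j$, there are $k_1<\dots<k_r\le n_j$ with
\begin{equation}\label{eq:plant}
\gamma_sb_j<Z_{k_s}^{(\zeta_s)}\le(\gamma_s+\delta)b_j\qquad(s=1,\dots,r).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\psi(\kappa)\le1/2$. Suppose that $H_1<H_2<\cdots$ are finite sets of multiples of $\kappa$, and that $G_s\in\sigma(Z_k:k\in H_s)$. By A5, the conditional probability of $G_s$ given the outcomes of $G_1,\dots,G_{s-1}$ is at least $\PP(G_s)/2$. Hence
\begin{equation}\label{eq:indep}
\PP\Big(\bigcap_sG_s\Big)\ge\prod_s\tfrac12\PP(G_s),\qquad
\PP\Big(\bigcup_sG_s\Big)\ge1-\exp\Big(-\tfrac12\sum_s\PP(G_s)\Big).
\end{equation}
For large $j$, divide the multiples of $\kappa$ in $(n_{j-1},n_j]$ into $r$ consecutive windows, each of cardinality $\gg n_j$. Let $A_{j,s}$ be the event that the $s$th window contains an index $k_s$ satisfying the $s$th condition in \eqref{eq:plant}. By \eqref{eq:tail}, a given index does so with probability $\gg\eps_j^{(\zeta_s)}/n_j$.

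The second inequality in \eqref{eq:indep} gives $\PP(A_{j,s})\gg\eps_j^{(\zeta_s)}$. The first then shows that $A_j=\bigcap_sA_{j,s}$ has probability $\gg\prod_s\eps_j^{(\zeta_s)}$, so $\sum_j\PP(A_j)=\infty$. By the second inequality again, $\PP(\bigcup_{j\ge j_0}A_j)=1$ for every large $j_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\subsection{Reduction to occupation times}\label{sec:coding}

Almost every orbit enters $Y$, and $\cL(fx)=\cL(x)$, so it is enough to consider $x\in Y$. Let $S_n$ be the vector with coordinates $S_n^{(i)}=\sum_{k<n}1_{X_i}\circ f^k$, and let $\Lambda\subset\cS$ be the closed set of limit points of $S_n/|S_n|$.

\begin{lemma}\label{lem:coding}
$\cL\aseq\pi\Lambda$.
\end{lemma}

\begin{proof}
Let $K_\eta=X\setminus\bigcup_iB_\eta(\xi_i)$. By A1, A2 and the ergodic theorem, almost surely $e_n(K_\eta)\to0$ for all $\eta>0$. If $\varphi$ is bounded and continuous and $\eta$ is so small that $B_\eta(\xi_i)\subset X_i$ for all $i$, then
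\[
\Big|\int\varphi\,de_n-\frac1n\sum_iS_n^{(i)}\varphi(\xi_i)\Big|\le\max_i\sup_{B_\eta(\xi_i)}|\varphi-\varphi(\xi_i)|+2\|\varphi\|_\infty\,e_n(K_\eta).
\]
So the left side tends to $0$. Taking $\varphi=1$ gives $|S_n|/n\to1$, and therefore $e_n-\pi(S_n/|S_n|)\to0$ weakly. The claim follows because $\cS$ is compact and $\pi$ is continuous.
\end{proof}

At the $k$th return to $Y$ we have $S_n=T_k$. Between the $(k-1)$st and $k$th returns at most one coordinate grows, so $S_n$ lies on the segment $[T_{k-1},T_k]$. To pass from vectors to directions we use
\begin{equation}\label{eq:dir}
\Big|\frac u{|u|}-\frac w{|w|}\Big|\le\frac{2|u-w|}{\max(|u|,|w|)}\qquad(u,w\ne0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:A}

Since every $\rho_i$ is positive, $\ell_i/L_i\sim\ell/L$ and $\eps_j^{(i)}\sim\rho_i\eps_j$. Hence $\NN=N$, and every word of length $N$ is admissible by \eqref{eq:sums}. Let $\RR$ be the union of the $\RR_{\vz}$ over these words. By Lemma~\ref{lem:coding} we must show that $\Lambda\aseq\RR$.

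\smallskip
\emph{The inclusion $\Lambda\subset\RR$.} Fix $0<\delta<1/(12N)$ and apply Proposition~\ref{prop:main}. Given a large $k$, choose $j$ with $n_{j-1}<k\le n_j$. Let $\vz(j)$ be the word that lists, in order, the axes of the vectors $Z_s$, $s\in E_j$. It has at most $N$ letters, so $\RR_{\vz(j)}\subset\RR$.

By \eqref{eq:path}, both $T_{k-1}$ and $T_k$ are within $2N\delta b_j$ of the cone over $\RR_{\vz(j)}$. The cone is convex, so the same holds for every $u\in[T_{k-1},T_k]$. Again by \eqref{eq:path},
\[
|u|\ge|T_{n_{j-1}}|\ge n_{j-1}L(b_j)-2N\delta b_j\ge b_j/3
\]
for large $j$, because $n_{j-1}L(b_j)\sim b_j/2$. By \eqref{eq:dir}, $u/|u|$ is within $12N\delta$ of $\RR_{\vz(j)}$. Letting $\delta\to0$ along a sequence gives $\Lambda\subset\RR$ almost surely.

\smallskip
\emph{The inclusion $\RR\subset\Lambda$.} Fix a word $\vz$ of length $N$, positive rationals $\gamma_1,\dots,\gamma_N$, and a rational $0<\delta<\min_s\gamma_s$. Put $w=\vrho+\sum_s\gamma_s\vv_{\zeta_s}$. For infinitely many $j$, Lemma~\ref{lem:plant} provides indices $k_1,\dots,k_N$, and they belong to $E_j$. For large $j$, Proposition~\ref{prop:main} shows that $E_j$ has no other elements. So \eqref{eq:path} with $k=n_j$ and \eqref{eq:plant} give
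\[
\big|T_{n_j}/b_j-w\big|\le3N\delta+o(1)
\]
along these $j$. As $|w|\ge1$, \eqref{eq:dir} shows that $w/|w|$ is almost surely within $6N\delta$ of $\Lambda$. Letting $\delta\to0$ gives $w/|w|\in\Lambda$. These countably many points are dense in $\RR$, and $\Lambda$ is closed. \qed

\subsection{Proof of Theorem \ref{thm:B}}

Put $N=\NN$ and fix $\delta>0$. For a word $\vz$ of length $r$, a union bound over the positions of the elements of $E_j$, together with A5 and \eqref{eq:tail}, gives
\[
\PP(\vz(j)=\vz)\le(1+\psi(1))^r\prod_{s=1}^rn_j\PP(Z_1^{(\zeta_s)}>\delta b_j)\ll\prod_{s=1}^r\eps_j^{(\zeta_s)}.
\]
This is summable unless $\vz$ is admissible. Since $\vz(j)$ eventually has at most $N$ letters, it is almost surely admissible for all large $j$. The first inclusion now follows as in Section~\ref{sec:A}.

By \eqref{eq:sums}, admissible words have at most $N$ letters. For the second inclusion it therefore suffices to treat an admissible word $\vz$ that ceases to be admissible whenever further letters are inserted. Such a word is nonempty, since $\sum_j\eps_j=\infty$. Apply Lemma~\ref{lem:plant} to $\vz$ with $\delta<\min_s\gamma_s$. For the large $j$ it provides, $\vz(j)$ is admissible and contains $\vz$ as a subsequence, so it equals $\vz$. Thus $E_j=\{k_1,\dots,k_r\}$, and the proof ends as in Section~\ref{sec:A}. \qed

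\subsection{On the mixing assumption}

\begin{example}\label{ex:joint}
Theorem~\ref{thm:A} fails if A5 is assumed only for each coordinate. Let $(\omega_k)$ be the stationary Markov chain on $\{1,2,3\}$ that moves from $1$ to $2$, and from either of $2,3$ to $1$ or $3$ with equal probabilities. It is irreducible and aperiodic, with uniform stationary law. Let $(V_k)$ be i.i.d.\ positive integers, independent of the chain, with $\PP(V_k\ge n)=1/n$. Put
\[
Z_k=V_k\vv_{\omega_k}\quad\text{if }\omega_k\neq2,\qquad Z_k=V_{k-1}\vv_2\quad\text{if }\omega_k=2 .
\]
The $i$th coordinate sequence has the law of $(V_k1_{\{\omega_k=i\}})$, so it is exponentially continued fraction mixing. Here $\vrho=(\frac13,\frac13,\frac13)$ and $N=1$. To realise A1--A4, take the tower of height $|Z_1|+1$ over the shift and adjoin three fixed points. Metrise it so that the high levels over $\{\omega_1=i\}$ approach $\xi_i$.

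Deleting the terms with $\omega_k=2$ leaves an i.i.d.\ sequence on two axes. By the second half of Section~\ref{sec:A}, the directions of its partial sums accumulate at $\vv_1$. In the full sequence, every step along $\vv_1$ is followed by an equal step along $\vv_2$. Hence $(\frac12,\frac12,0)\in\Lambda$ almost surely, and this point is not in $\RR_1\cup\RR_2\cup\RR_3$.
\end{example}

\begin{remark}\label{rem:scalar}
The proof in \cite{CS} uses A5 for the scalar sequences $Z_k^{(i)}$ and $|Z_k|$. It also uses that $\PP(A\cap B)$ is comparable to $\PP(A)\PP(B)$ for events of the vector sequence separated by a fixed gap $\kappa$. These properties suffice for our proof of Theorem~\ref{thm:A}. Lemma~\ref{lem:plant} needs only the last one, with another constant in place of $1/2$. Proposition~\ref{prop:main} in dimension one, applied to $|Z_k|$, bounds the size of $E_j$. Applied to each $Z_k^{(i)}$, it gives \eqref{eq:path} with right side $(2dN\delta+o(1))b_j$.
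\end{remark}

\section{Proof of Theorem \ref{thm:thaler}}\label{sec:thaler}

It remains to check A1--A5 for Thaler maps. This part is standard: the inducing scheme is the one in \cite{CMT,CS}, and the distortion estimate goes back to \cite{Tha,Zwe}. Only the tails of the return times are needed. Throughout, identities between sets hold modulo $m$.

\subsection{Gibbs--Markov interval maps}

We use the following classical result; see \cite[Chapter 4]{Aar} and \cite[Section 1]{AD}.

\begin{lemma}\label{lem:gm}
Let $Y$ be a finite disjoint union of intervals, called basic. Let $F\colon Y\to Y$ have countably many twice differentiable branches, each mapping a subinterval of a basic interval bijectively onto a basic interval. Suppose that $\inf|F'|>1$, that $F''/(F')^2$ is bounded, and that some iterate of $F$ maps every basic interval onto $Y$.

Then $F$ preserves an ergodic probability measure $\PP$ whose density $h$ is bounded away from $0$ and $\infty$ and is Lipschitz on each basic interval. If a function $\varphi$ is constant on the domain of each branch, then $(\varphi\circ F^k)$ is continued fraction mixing with exponentially decaying $\psi(n)$.
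\end{lemma}

\subsection{Intermittent interval maps}

Let $g_j\colon[0,1]\to\overline{I_j}$ be the inverse branches of $f$. By T3 there is a $K$ with $|(\log g_j')'|\le K$ for all $j$.

\smallskip
\emph{The inducing set.} For $i\le d$ let $X_i$ be the interior of $g_i^2[0,1]$ relative to $[0,1]$, and let $Y_i=I_i\setminus X_i$. Put $Y_0=X\setminus\bigcup_{i\le d}I_i$ and $Y=Y_0\cup\dots\cup Y_d$. The basic intervals $J$ are the nondegenerate components of the individual sets $Y_0,\dots,Y_d$. We have $X_i=\bigcup_{n\ge1}g_i^nY_i$, so $Y$ separates the $X_i$ as in A3. The inverse branches of $F$ are
\[
g_j|_J\quad(J\subset Y_0,\ \text{any }j),\qquad\qquad g_jg_i^n|_J\quad(J\subset Y_i,\ 1\le i\le d,\ j\ne i,\ n\ge0).
\]
On their ranges $\vtau$ equals $0$ and $n\vv_i$ respectively. Each $FJ$ contains some $Y\cap I_i$. Moreover $F(Y\cap I_i)$ is $Y\setminus I_i$ for $i\le d$ and $Y$ for $i>d$. Hence $F^3J=Y$, unless $f$ has exactly two branches and both are neutral.

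In that case take instead $Y=Y_1=Y_2$ to be the interval bounded by the orbit of period two, and $X_1,X_2$ to be the components of its complement. The inverse branches of $F$ are then the $g_jg_i^n|_Y$ with $j\ne i$ and $n\ge1$, and the rest of the proof is unchanged.

\smallskip
\emph{Distortion and mixing.} By T2, $\inf F'>1$. For $J\subset Y_i$, $1\le i\le d$, the intervals $g_i^kJ$, $k\ge0$, do not overlap. So $\log(g_i^k)'$ varies by at most $K$ on $J$, and $(g_i^k)'\le e^K|g_i^kJ|/|J|$ there. It follows that
\[
\big|\big(\log(g_jg_i^n)'\big)'\big|\le K\sum_{k\le n}(g_i^k)'\le Ke^K/|J|\quad\text{on }J .
\]
Thus $F''/(F')^2$ is bounded, and Lemma~\ref{lem:gm} gives A5. The usual formula $\mu(B)=\sum_{n\ge0}\PP(f^{-n}B\cap\{\tau>n\})$ extends $\PP$ to a conservative, ergodic, $\sigma$-finite invariant measure for $f$, equivalent to $m$ and of mass $\E\tau$. The sets $g_i^nY_i\subset f^{-n}Y$ have $\mu$-measure at most $1$ and converge to $\xi_i$. This gives A2.

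\smallskip
\emph{Tails.} For $n\ge0$,
\[
\PP(\tau^{(i)}>n)=\int_{g_i^nX_i}H_i\,dm,\qquad H_i=\sum_{j\ne i}(h\circ g_j)\,g_j' .
\]
The series converges uniformly on $X_i$ because $g_j'\le e^K|I_j|$, and each $g_jX_i$ lies in one basic interval. So $H_i$ is continuous and positive at $\xi_i$.

Let $x_n$ be the length of $g_i^nX_i$ on one side of $\xi_i$. By T2 and T4, $x_{n-1}/x_n\to1$ and $x_{n-1}-x_n\sim\beta_i(x_n)x_n^2$. Hence $\int_{x_n}^{x_{n-1}}dt/(\beta_i(t)t^2)\to1$. Summing and applying Karamata's theorem gives
\[
n\sim\int_{x_n}^{a}\frac{dt}{\beta_i(t)t^2}\sim\frac1{x_n\beta_i(x_n)}
\]
for a small fixed $a>0$. That is, $x_n\sim\beta_i^\sharp(1/n)/n$. Therefore
\begin{equation}\label{eq:thaler-tail}
\PP(\tau^{(i)}>n)\sim\frac{c_i\beta_i^\sharp(1/n)}n,\qquad
c_i=\begin{cases}H_i(\xi_i)&\text{if }\xi_i\in\{0,1\},\\2H_i(\xi_i)&\text{otherwise.}\end{cases}
\end{equation}
By T3, $\beta_i$ is bounded near $0$. So $\beta_i^\sharp$ is bounded away from $0$ there, $\sum_n\ell_i(n)/n=\infty$, and $\mu(X)=\infty$. Thus A1--A5 hold whenever $\vrho$ exists, and Theorem~\ref{thm:A} gives the first assertion of Theorem~\ref{thm:thaler}. If the $\beta_i$ are constant, then so are the $\ell_i$. In that case every $\rho_i$ exists and is positive, and $\ell_i(n)/L_i(n)=1/\log n$, so $N=1$. \qed

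\end{document}
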